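\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{enumerate,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\pp}{\mathbb P}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\hE}{\widehat E}
\numberwithin{equation}{section}

\title[Involutions on Campedelli surfaces: a short proof]
{A short proof of the classification of involutions on numerical Campedelli surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification}: 14J29.}

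\begin{document}

\begin{abstract}
Involutions on minimal surfaces of general type with $p_g=0$ and $K^2=2$ were classified by Calabri, Mendes Lopes and Pardini. We give a shorter proof of their theorem. One contraction lemma and a parity argument replace the study of the fixed parts of the adjoint systems and the structure theory of even sets of nodes. We also realize in one family all five types of involution through which the bicanonical map factors.
\end{abstract}
\maketitle

\section{Introduction}

A minimal surface of general type with $p_g=0$ and $K^2=2$ is called a numerical Campedelli surface, after the double plane constructed in \cite{Cam}. The involutions of these surfaces were classified by Calabri, Mendes Lopes and Pardini (\cite{CMP}). Their work builds on the case $K^2=1$, treated by Keum and Lee (\cite{KL}) and by Calabri, Ciliberto and Mendes Lopes (\cite{CCM2}). It is also related to Borrelli's results on Du Val double planes (\cite{Bo}).

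Our purpose is to prove the classification directly. Given an involution $\si$ of a surface $S$, let $k$ be the number of its isolated fixed points and $R$ the union of its fixed curves. Let $W$ be the minimal resolution of $S/\si$, let $B\subset W$ be the image of $R$, and put $D:=2K_W+B$. Finally, let $W'$ be obtained from $W$ by contracting, as long as possible, $(-1)$-curves orthogonal to (the image of) $D$.

\begin{thm}[\cite{CMP}]\label{main}
Let $\si$ be an involution of a numerical Campedelli surface $S$. Then $k=6$ if the bicanonical map is composed with $\si$, and $k=4$ otherwise.

\smallskip\noindent
{\rm I)} Let $k=6$. Then $K_SR=2$, $R^2=2K_W^2+2$, $-4\le K_W^2\le K_{W'}^2\le 0$, and the components of $R$ are as in Proposition \ref{R}. The surface $W'$ is rational unless $K_{W'}^2=0$. Moreover:
\begin{itemize}
\item if $K_{W'}^2=0$, then $W'$ is an Enriques surface, $|2K_S|$ has no base points and $\Tors(S)$ has order $4$ or $8$;
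\item if $K_{W'}^2=-1$, then $S$ has a genus $3$ fibration over $\pp^1$ with three double fibres, and $\Z_2^2\subseteq\Tors(S)$;
\item if $K_{W'}^2=-2$, then $S$ has a genus $3$ fibration over $\pp^1$ with two double fibres, and $\Z_2\subseteq\Tors(S)$;
\item if $K_{W'}^2=-3$, then $S\to S/\si$ is birational to a double plane whose branch curve has degree $10$ and six $[3,3]$ points, possibly infinitely near;
\item if $K_{W'}^2=-4$, then $W=W'$ and $S$ has a genus $2$ fibration over $\pp^1$.
\end{itemize}
On the general fibre of each of these fibrations $\si$ acts as the hyperelliptic involution. All five cases occur.

\smallskip\noindent
{\rm II)} Let $k=4$. Then $R$ consists of $m=1-K_W^2\le 3$ disjoint $(-2)$-curves, and:
\begin{itemize}
\item if $m=0$, then $W$ is minimal of general type, with $p_g=0$ and $K^2=1$;
\item if $m=1$, then $W$ is minimal and properly elliptic;
\item if $m=2$ or $3$, then $W$ is rational, birational to an Enriques surface, or properly elliptic.
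\end{itemize}
\end{thm}

Most of the work in \cite{CMP} goes into the rational quotients of part I). There the fixed parts of $|K+D|$ and $|2K+D|$ are determined case by case (Lemmas 3.2, 3.4, 3.9 and 3.12). The double fibres are then obtained from an auxiliary irregular double cover, following \cite[Theorem 3.2]{DMP}, and from the classification of even sets of four nodes on rational surfaces (\cite{CCM}).

None of these steps is needed here. We attach to each $(-1)$-curve a weight, which records how it meets the $(-2)$-curves over the nodes of $S/\si$. The index theorem bounds the weight, and the evenness of the branch divisor gives its parity. In each situation that arises, these two facts leave only one value. Weight $0$ gives an ordinary contraction, weight $1$ a $[3,3]$ point, and weight $2$ a double fibre.

The starting point is \cite[Lemma 3.8 and Proposition 3.9]{CCM2}, where an argument of this kind produces $W'$ (see also \cite[Lemma 2.2]{CSZ}). The three weights correspond to familiar extremal contractions of nodal surfaces (cf.\ \cite{Mo}). Our contribution is to observe that the same argument, repeated, settles all the rational cases.

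In the Enriques case we avoid the K3 cover, Beauville's lemma on $2$-torsion and Xiao's theorem on the bicanonical image. Like \cite{CMP}, we quote in that case two general results, stated in \S\ref{enr}. Otherwise we use only standard surface theory, the holomorphic Lefschetz formula and, for the examples, abelian covers. The proofs of Propositions \ref{R} and \ref{four} were already short; they follow \cite{CCM2} and \cite{CMP} and are included for completeness. Part II) makes no existence claim, and for examples with $k=4$ we refer to \cite{Ba}, \cite[\S5]{CMP} and \cite{PSU}.

In \S2 we compute $k$ and prove the lemmas on weights. Part I) is proved in \S3, except for existence, and part II) in \S4. In \S5 we construct the five cases of part I).

\medskip
{\bf Notation and conventions.} Surfaces are complex and projective. The symbols $\equiv$ and $\sim$ stand for linear and numerical equivalence. An \emph{even} divisor is one whose class lies in $2\Pic$, and $\Tors$ is the torsion subgroup of $\Pic$. A \emph{$(-n)$-curve} is a smooth rational curve of square $-n$. A \emph{ruling} is a base point free pencil whose general member is a smooth irreducible rational curve. An \emph{$[r,r]$ point} is an $r$-fold point with an $r$-fold point in its first infinitesimal neighbourhood. A map $\varphi$ is \emph{composed with} $\si$ when $\varphi\circ\si=\varphi$.

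\section{Fixed points, quotients and contractions}

\begin{assu}
Until the end of \S4, $S$ is a numerical Campedelli surface with an involution $\si$, and $k$, $R$, $W$, $B$, $D$, $W'$ are as in the Introduction. Recall that $q(S)=0$.
\end{assu}

\begin{prop}\label{k}
Either $k=6$, $K_SR=2$ and the bicanonical map is composed with $\si$, or $k=4$, $K_SR=0$ and it is not.
\end{prop}

\begin{proof}
Let $F$ be a line bundle with a lift of $\si$ acting trivially on the fibres over the fixed locus. In the holomorphic Lefschetz formula (\cite[Theorem 4.6]{AS}), an isolated fixed point contributes $1/4$, and a fixed curve $\Ga$ of genus $g$ contributes $(F\Ga+1-g)/2+\Ga^2/4$. By adjunction, the formula reads
\[
\sum_i(-1)^i\tr\bigl(\si\mid H^i(S,F)\bigr)=\frac{k+(2F-K_S)R}{4}.
\]
For $F=\OO_S$ we obtain, as in \cite{DMP}, $k=4+K_SR$. The bundle $F=2K_S$ has $h^0=3$ and no higher cohomology, so $\si$ has trace $1+K_SR\ge1$ on a space of dimension $3$. The trace is therefore $1$ or $3$. The bicanonical map is composed with $\si$ exactly when $\si$ acts on this space as a scalar, that is, when the trace is $3$.
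\end{proof}

Blowing up the isolated fixed points gives $\epsilon\colon V\to S$, with exceptional curves $E_1,\dots,E_k$, and a double cover $\pi\colon V\to W$. In particular $p_g(W)=q(W)=0$. The $N_i:=\pi(E_i)$ are $(-2)$-curves, and $\pi^*N_i=2E_i$. With $N:=\sum N_i$, the branch divisor $B+N$ is smooth and even. By the Hurwitz formula, $\pi^*K_W\equiv\epsilon^*(K_S-R)$ and $\pi^*D\equiv\epsilon^*(2K_S)$. Hence
\begin{gather}
D\text{ is nef},\qquad DN_i=0,\qquad D+N\text{ is even},\label{D}\\
D^2=4,\qquad K_WD=6-k,\qquad 2K_W^2=2-2K_SR+R^2.\label{num}
\end{gather}
Noether's formula gives $10-K_W^2=b_2(W)\le b_2(V)=8+k$, that is,
\begin{equation}\label{low}
K_W^2\ge 2-k.
\end{equation}

More generally, a \emph{nodal pair} $(Y,N)$ is a smooth surface $Y$ with $p_g=q=0$, together with a possibly empty sum $N=\sum N_i$ of disjoint $(-2)$-curves. For a divisor $E$ on $Y$, define its \emph{weight} $w(E)$ and a divisor $\hE$ by
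\[
w(E):=\sum_i(EN_i)^2,\qquad \hE:=2E+\sum_i(EN_i)N_i .
\]
Then $\hE N_i=0$ for all $i$, and
\begin{equation}\label{w}
\hE^2=4E^2+2w(E),\qquad w(E)-EN\in2\Z .
\end{equation}
Suppose that $E$ is a $(-1)$-curve, so that $\hE^2=2w(E)-4$ and $K_Y\hE=-2$.
\begin{itemize}
\item If $w(E)=0$, then $E$ is disjoint from $N$, and we can contract it.
\item If $w(E)=1$, then $E$ meets just one $N_i$, and $EN_i=1$. We can contract $E$ and then $N_i$.
\item If $w(E)=2$, then $\hE=2E+N_i+N_j$ with $i\neq j$. This divisor is orthogonal to its components, so it is nef of square $0$.
\end{itemize}
We call the first two operations \emph{contractions of weight $0$ and $1$}. They increase $K^2$ by $1$ and $2$ respectively. They are isomorphisms near the surviving $N_i$, so the new surface and the direct image of $N$ again form a nodal pair. Note that direct images of even divisors are even, and direct images of nef divisors are nef. We write $P_X$ for the direct image of a divisor $P$ on a surface $X$.

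\begin{lem}\label{contract}
Let $(Y,N)$ be a nodal pair and $P$ a nef and big divisor with $PN=0$. Every $(-1)$-curve orthogonal to $P$ has weight $0$ or $1$. Performing the corresponding contractions as long as possible yields $g\colon Y\to X$ with $P\equiv g^*P_X$, and:
\begin{enumerate}[\rm(i)]
\item if $P(K_Y+P)\ge0$, then $K_X+P_X$ is nef;
\item if $P(K_Y+P)=0$, then $P_X\equiv-K_X$.
\end{enumerate}
\end{lem}

\begin{proof}
If $PE=0$, then the effective divisor $\hE$ is orthogonal to $P$. The index theorem gives $\hE^2<0$, that is, $w(E)\le1$. The contracted curves are orthogonal to $P$, so $P$ descends and the hypotheses are preserved. When the process stops, $P_X$ is positive on every $(-1)$-curve.

Assume $P(K_Y+P)\ge0$. By Riemann--Roch,
\[
h^0(K_X+P_X)\ge1+\tfrac12P_X(K_X+P_X)=1+\tfrac12P(K_Y+P)>0 .
\]
So an irreducible curve $\theta$ with $(K_X+P_X)\theta<0$ would have $\theta^2<0$ and $K_X\theta<-P_X\theta\le0$. It would be a $(-1)$-curve with $P_X\theta=0$, and there is none. This proves (i). In case (ii), an effective divisor in $|K_X+P_X|$ is nef and orthogonal to $P_X$, so it is zero by the index theorem.
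\end{proof}

\begin{lem}\label{ruling}
Let $(Y,N)$ be a nodal pair.
\begin{enumerate}[\rm(i)]
\item If $P$ is nef, $P^2=0$ and $K_YP=-2a<0$, then $P\equiv aC$ for a ruling $|C|$.
\item Let $|C|$ be a ruling with $CN=0$, and assume that $N$ or $N+C$ is even. Then every fibre meeting $N$ contains exactly two components $N_i$, $N_j$ of $N$, and equals $2A+N_i+N_j$ for an effective divisor $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This is standard. Since $(K_Y-P)P<0$, we have $h^2(P)=0$, so $h^0(P)\ge1+a>1$. The moving part $P_0$ of $|P|$ satisfies $0\le P_0^2\le P_0P\le P^2=0$. So it is composed with a fibration over $\pp^1$, whose general fibre $C$ is irreducible and has $PC=0$. By the index theorem $P\sim bC$ with $b>0$. Then $K_YC<0$, whence $K_YC=-2$ and $b=a$. Thus $Y$ is rational and $P\equiv aC$.

(ii) We use induction on $b_2(Y)$. A $(-1)$-curve $E$ in a fibre has even weight by \eqref{w}, and $\hE^2\le0$ by Zariski's lemma. So $w(E)$ is $0$ or $2$. If some such $E$ has weight $0$, we contract it, apply the inductive hypothesis and pull back. Otherwise every reducible fibre contains a $(-1)$-curve $E$ of weight $2$. Since $\hE^2=0$ and $K_Y\hE=-2$, Zariski's lemma shows that $\hE=2E+N_i+N_j$ is the whole fibre.
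\end{proof}

\section{Involutions with six isolated fixed points}

Here $k=6$. Thus $K_SR=2$, and \eqref{num} gives $K_WD=0$ and $R^2=2K_W^2+2$.

\begin{prop}\label{R}
The curve $R$ is the disjoint union of a curve $\Ga$ with $K_S\Ga=2$ and of $h=p_a(\Ga)-K_W^2-3$ curves which are $(-2)$-curves. Either $\Ga$ is irreducible of genus at most $3$, with $\Ga^2=2p_a(\Ga)-4$, or it has two components, each a $(-3)$-curve or an elliptic curve of square $-1$. If $\Ga^2=2$, then $\Ga\sim K_S$ and $\Tors(S)\ne0$.
\end{prop}

\begin{proof}
Let $\Ga$ be the sum of the components of $R$ on which $K_S$ is positive. The other $h$ components are $(-2)$-curves. Adjunction gives $\Ga^2=2p_a(\Ga)-4$, and $R^2=\Ga^2-2h$ gives the value of $h$. By the index theorem $\Ga^2\le2$, with equality only if $\Ga\sim K_S$. In that case $\Ga-K_S$ is a non-zero torsion class, because $p_g(S)=0$. If $\Ga$ is reducible, it has two components $\Ga_i$ with $K_S\Ga_i=1$. Then $\Ga_i^2\le0$ by the index theorem, and $\Ga_i^2=2g(\Ga_i)-3$.
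\end{proof}

Apply Lemma \ref{contract} to $(W,N)$ with $P=D$. Since $D+N$ is even, all the contractions have weight $0$, and the result is $W'$. We keep the letters $B$, $D$, $N$ for the direct images on $W'$. Then $N$ still has six components, \eqref{D} holds, $D^2=4$ and $K_{W'}D=0$. Set
\[
n:=-K_{W'}^2,\qquad M:=K_{W'}+D .
\]
The divisor $M$ is nef by Lemma \ref{contract}, (i), and
\begin{equation}\label{M}
M^2=4-n,\qquad K_{W'}M=-n,\qquad MD=4,\qquad MN=0 .
\end{equation}

\begin{prop}\label{n}
One has $-4\le K_W^2\le K_{W'}^2\le0$. The surface $W'$ is an Enriques surface if $n=0$, and is rational if $n>0$.
\end{prop}

\begin{proof}
The first inequality is \eqref{low}. As $K_{W'}D=0$, the index theorem gives $n\ge0$. If $n=0$ it gives $K_{W'}\sim0$, so $W'$ is an Enriques surface because $p_g=q=0$. If $n>0$, then $K_{W'}$ is negative on the nef divisor $M$, and Castelnuovo's criterion applies.
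\end{proof}

For $n=1,2,3$ the divisor $M$ is big. We apply Lemma \ref{contract} a second time, with $P=M$, and call the result $g\colon W'\to X$. The divisor $M-K+N$ is even at every stage, so a $(-1)$-curve orthogonal to $M$ has odd weight. Hence $g$ consists only of contractions of weight $1$. If $j$ is their number, then
\begin{equation}\label{X}
K_X^2=2j-n,\qquad N_X\text{ has }6-j\text{ components},\qquad M_X-K_X+N_X\text{ is even}.
\end{equation}

The fibrations in Theorem \ref{main} come from the following observation.

\begin{rem}\label{lift}
Let $|C|$ be a ruling of $W'$ with $CN=0$. The induced map $V\to\pp^1$ contracts the $E_i$, so it descends to $S$. The general fibre is a double cover of $C$ branched at $BC=DC+4$ points. It has genus $1+DC/2$, and $\si$ is its hyperelliptic involution.

A fibre $2A+N_i+N_j$ gives a fibre $2F$ on $S$. In genus $3$ its multiplicity divides $3-1$, so it is exactly $2$. For two distinct double fibres $2F$, $2F'$, the class $F-F'$ has order $2$, since half a fibre does not move. So two double fibres give $\Z_2\subseteq\Tors(S)$, and three give $\Z_2^2\subseteq\Tors(S)$.
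\end{rem}

\subsection{The case $K_{W'}^2=0$}\label{enr}
We use two general facts:
\begin{enumerate}[(a)]
\item if $P$ is a nef and big divisor on an Enriques surface and the base locus of $|P|$ is not empty, then there is a divisor $E$ with $E^2=0$ and $PE=1$ (\cite[Proposition 3.1.6 and Theorem 4.4.1]{CD});
\item the torsion group of a numerical Campedelli surface has order at most $9$ (Reid; see \cite[Chapter VII, \S10]{BHPV}).
\end{enumerate}

\begin{prop}
If $n=0$, then $|D|$ and $|2K_S|$ have no base points, and $\Tors(S)$ has order $4$ or $8$.
\end{prop}

\begin{proof}
Suppose that $E^2=0$ and $DE=1$ on $W'$. Then $w(E)$ is odd, so $\hE^2\ge2$. The index theorem gives $8\le D^2\hE^2\le(D\hE)^2=4$, which is absurd. By (a), $|D|$ has no base points. As $D$ pulls back to $\epsilon^*(2K_S)$, neither has $|2K_S|$.

By (b), it remains to find a subgroup of order $4$ of $\Tors(V)=\Tors(S)$. Write $N_I:=\sum_{i\in I}N_i$ and $E_I:=\sum_{i\in I}E_i$. The lattice $\Num(W')$ is even and unimodular of rank $10$. Modulo $2$ the six $N_i$ span a totally isotropic subspace, which has dimension at most $5$. So $N_I\sim2L$ for some $I\neq\emptyset$ and some divisor $L$. Since $L^2=-|I|/2$ is even, $|I|=4$.

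Let $\rho\colon V\to W'$ be the natural map, and consider the classes $\kappa:=\rho^*K_{W'}$ and $\theta:=\rho^*L-E_I$. Then $2\kappa=0$ and $2\theta=\rho^*(2L-N_I)\in\{0,\kappa\}$. So $\kappa$ and $\theta$ generate a group of order $4$, provided that $\kappa$, $\theta$ and $\theta+\kappa$ are non-zero. All three conditions follow from this claim:
\begin{center}
\emph{if $\rho^*\Delta\equiv E_J$ and $|J|<6$, then $J=\emptyset$ and $\Delta\equiv0$.}
\end{center}
To prove it, take a section $s$ of $\rho^*\OO_{W'}(\Delta)$ with divisor $E_J$. It is an eigenvector for $\si$. It does not vanish on the fixed curves $E_i$ with $i\notin J$, so it is invariant, and hence pulled back from $W'$. But a pull-back vanishes to even order along every $E_i$. So $J=\emptyset$ and $\Delta\equiv0$.
\end{proof}

\subsection{The case $K_{W'}^2=-1$}
Here $M^2=3$ and $M(K_{W'}+M)=2$, so $C:=K_X+M_X$ is nef by Lemma \ref{contract}, (i). By \eqref{M} and \eqref{X}, $C^2=2j$. The index theorem gives $3\cdot2j\le(M_XC)^2=4$, so $j=0$ and $X=W'$. Thus $C=2K_{W'}+D$ satisfies
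\[
C^2=0,\qquad K_{W'}C=-2,\qquad CN=0,\qquad DC=4,
\]
and $C+N$ is even. By Lemma \ref{ruling}, $|C|$ is a ruling with three fibres of the form $2A+N_i+N_j$. Remark \ref{lift} gives a genus $3$ fibration with three double fibres, and $\Z_2^2\subseteq\Tors(S)$.

\subsection{The case $K_{W'}^2=-2$}
Here $M(K_{W'}+M)=0$, so $M_X\equiv-K_X$ by Lemma \ref{contract}, (ii). Hence $-K_X$ is nef and $K_X^2=2$. By \eqref{X}, $j=2$ and $N_X$ is an even divisor with four components.

Perform contractions of weight $0$ on $X$ as long as possible, and call the result $Y$. Then $-K_Y$ is nef, $K_Y^2\ge2$ and $N_Y$ is even. A rational surface with four $(-2)$-curves is not minimal, so $Y$ contains a $(-1)$-curve $E$. Its weight is even and non-zero. The index theorem gives
\[
K_Y^2\,(2w(E)-4)\le(K_Y\hE)^2=4,
\]
so $w(E)=2$. By Lemma \ref{ruling}, $|\hE|$ is a ruling with two fibres of the form $2A+N_i+N_j$.

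Let $|C|$ be its pull-back to $W'$. The two fibres keep their form, since $W'\to Y$ is an isomorphism near $N_Y$. The other two components of $N$ are contracted, so $CN=0$. As $M$ is the pull-back of $-K_X$, we have $DC=MC-K_{W'}C=2+2=4$. Remark \ref{lift} gives a genus $3$ fibration with two double fibres, and $\Z_2\subseteq\Tors(S)$.

\subsection{The case $K_{W'}^2=-3$}\label{camp}
Replacing $M$ by $3M$ does not change $g$, and $3M(K_{W'}+3M)=0$. So Lemma \ref{contract}, (ii) gives $-K_X\equiv3M_X$. Hence $K_X^2=9$, $X=\pp^2$, and $M_X$ is the class of a line. By \eqref{X}, $j=6$ and all of $N$ is contracted. The branch curve of the resulting double plane is therefore $B_X\equiv M_X-3K_X$, of degree $10$.

Consider one of the six contractions, say of $E$ and $N_i$. On the surface where it takes place, the image of $B$ has class $M-3K$, so $BN_i=0$ and $BE=3$. Since $N_i$ is not a component of $B$, it is disjoint from $B$, and so $E$ is not a component of $B$ either. The contraction thus creates a point of multiplicity $B(E+N_i)=3$, with an infinitely near point of multiplicity $BE=3$. This is a $[3,3]$ point.

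\subsection{The case $K_{W'}^2=-4$}
Here $W=W'$ by Proposition \ref{n}. Since $M^2=0$ and $K_WM=-4$, Lemma \ref{ruling}, (i) gives $M\equiv2C$ for a ruling $|C|$. By \eqref{M}, $CN=0$ and $DC=2$. Remark \ref{lift} gives a genus $2$ fibration.

\medskip
This proves part I) of Theorem \ref{main}, apart from existence.

\begin{rem}
The Du Val plane models indicated in \cite[Remarks 3.11 and 3.14]{CMP} also follow. Let $n=1$ or $2$, and put $d=4-n$, $c=2-n$. On $X$ we have $D_X\equiv cC-2K_X$ and $B_X\equiv cC-4K_X$.

Contract curves of weight $0$ in the fibres, as in Lemma \ref{ruling}, until the reducible fibres are $d$ divisors $2E+N_i+N_j$. Now $K^2=8-2d$, so $d$ curves have been contracted. In each reducible fibre contract $E$ and one of $N_i$, $N_j$. We reach a surface $\F_e$, and $e\le2$ because $cC-2K$ is nef. Changing the choice in one fibre changes the parity of $e$. So we may take $e=1$ and contract the negative section to a point $q_0\in\pp^2$.

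Then $N$ becomes $d$ lines $r_i$ through $q_0$, and $B$ becomes a curve of degree $12+c$. Allowing virtual multiplicities and infinitely near points, this curve has:
\begin{itemize}
\item multiplicity $4+c$ at $q_0$;
\item a $[4,4]$ point on each $r_i$, with tangent $r_i$;
\item $d$ further quadruple points and, as in \S\ref{camp}, $6-2d$ points of type $[3,3]$.
\end{itemize}
The class of the conics through the six points other than $q_0$ is $(D-N)/2$. It is not effective, because $(D+N)/2$ pulls back to $K_V$ and $p_g(V)=0$.
\end{rem}

\section{Involutions with four isolated fixed points}

Here $k=4$. Since $K_SR=0$, the smooth curve $R$ consists of $m\ge0$ disjoint $(-2)$-curves. By \eqref{num}, $K_WD=2$ and $K_W^2=1-m$, and by \eqref{low}, $m\le3$. As $p_g(W)=q(W)=0$, part II) of Theorem \ref{main} follows from the classification of surfaces and the next statement.

\begin{prop}\label{four}
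The surface $W$ is of general type if and only if $m=0$, and then it is minimal. If $m=1$, then $W$ is minimal and properly elliptic.
\end{prop}

\begin{proof}
If $m=0$, then $2K_W=D$ is nef and big. Conversely, let $W$ be of general type. Write $K_W=P+F$, where $P$ is the pull-back of the canonical class of the minimal model and $F\ge0$. Then
\[
2=K_WD\ge PD\ge\sqrt{P^2D^2}\ge2 .
\]
Equality in the index theorem gives $D\sim2P$, that is, $B+2F\sim0$. Hence $B=0$.

If $m=1$, then $B$ is a smooth rational curve with $DB=0$. By Riemann--Roch $h^0(D)\ge2$, so $h^0(2K_W)=h^0(D-B)\ge1$. Thus $W$ has Kodaira dimension $0$ or $1$, and it is minimal because $K_W^2=0$. Finally $K_WD\ne0$ excludes Kodaira dimension $0$.
\end{proof}

\section{Examples}

We use the $\Z_2^3$-covers of the plane branched on seven lines (\cite[\S4]{Ku}). The cases $n\le3$ below are those of \cite[\S5, Example 1]{CMP}. The same construction gives $n=4$.

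Fix $n\in\{0,\dots,4\}$ and general points $P_1,\dots,P_n\in\pp^2$. For $1\le i<j\le4$, let $\ell_{ij}=\ell_{ji}$ be a general line through those of $P_i$, $P_j$ whose index is at most $n$. Let $\ell_0$ be a general line. The union of the seven lines has triple points at $P_1,\dots,P_n$, and otherwise only double points.

Let $e_1,e_2,e_3$ be a basis of $G=\Z_2^3$. Label the lines by the seven non-zero elements of $G$:
\[
\ell_{i4}\mapsto e_i,\qquad \ell_{ij}\mapsto e_i+e_j\quad(i<j\le3),\qquad \ell_0\mapsto\si:=e_1+e_2+e_3 .
\]
For each $i\in\{1,\dots,4\}$, the labels of the three lines $\ell_{ij}$ form a basis of $G$ with sum $\si$.

Every non-trivial character of $G$ equals $-1$ on exactly four labels. So there is a normal $G$-cover $p\colon T\to\pp^2$, branched on the seven lines, such that the label of each line generates its inertia group and $p_*\OO_T=\OO\oplus\OO(-2)^{\oplus7}$ (\cite{Pa}). Over $P_i$ the surface $T$ is locally the cone $u^2+v^2=w^2$, on which $G$ acts by sign changes and $\si$ acts as $-1$. Elsewhere $T$ is smooth.

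We have $h^2(\OO_T)=0$ and $2K_T\equiv p^*\OO(1)$, so $K_T$ is ample and $K_T^2=2$. Hence the minimal resolution $S$ of $T$ is a numerical Campedelli surface. Its only $(-2)$-curves are the exceptional curves $Z_1,\dots,Z_n$.

\begin{prop}
The involution $\si$ of $S$ has $k=6$ and $K_{W'}^2=-n$.
\end{prop}

\begin{proof}
Since $\si$ acts as $-1$ on each cone, it fixes the $Z_i$ pointwise. So $R=\Ga+Z_1+\dots+Z_n$, where $2\Ga$ is the pull-back of $\ell_0$ and therefore $\Ga\sim K_S$. Thus $K_SR=2$ and $R^2=2-2n$. Proposition \ref{k} and \eqref{num} give $k=6$ and $K_W^2=-n$. The irreducible curves of $W$ orthogonal to $D$ are the $N_i$ and the images of the $Z_i$, of squares $-2$ and $-4$. Hence $W'=W$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}
For $n=4$ the $\ell_{ij}$ are the six sides of a complete quadrangle. This configuration is overlooked in Remark 5.2 of the preprint version of \cite{CMP}, where the case $K_{W'}^2=-4$ is obtained from a separate family with torsion $\Z_3^2$.
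\end{rem}

\end{document}
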